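\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title[The G\"odel universe has embedding class two]{Ruled isometric embeddings in codimension two and the embedding class of the G\"odel universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:godel}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
The embedding class of a pseudo-Riemannian metric is the least codimension in which it embeds locally and isometrically into a flat space.
The class of G\"odel's universe was known to be two or three, and its known global embeddings have codimension at least four.
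We show that the class is two.
In fact the whole spacetime is isometric to a connected component of an explicit algebraic variety in \( \R^{3,3} \).
The embedding comes from a characterization of the codimension two immersions of a \( 3 \)-manifold that send the orbits of a twisting unit Killing field to straight lines.
These immersions are governed by one scalar equation of third order, which always has smooth local solutions.
It follows that every Sasakian \( 3 \)-manifold embeds locally in \( \R^{3,2} \), and we obtain the exact class of all the homogeneous G\"odel-type spacetimes and of all the geometries \( \mathbb{E}(\kappa,\tau) \).
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
Write \( \R^{p,q} \) for the flat space whose metric has \( p \) positive and \( q \) negative squares.
The \emph{embedding class} of an \( n \)-dimensional pseudo-Riemannian manifold at a point is the least \( r \) such that a neighborhood of the point has a smooth isometric embedding into some \( \R^{p,q} \) with \( p+q = n+r \).
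For analytic metrics, the theorem of Janet and Cartan, extended to indefinite signature by Friedman \cite{Friedman}, gives \( r \le n(n-1)/2 \).
In smaller codimension the embedding equations are overdetermined, and it is usually hard to decide whether a given metric admits a solution.

In this paper we decide the question for G\"odel's rotating universe \cite{Godel}.
Up to a constant factor, this is \( \R^{4} \) with the metric
\begin{equation}\label{eq:godel}
  g = -\bigl(dt + \sqrt{2}\, e^{x} dy\bigr)^{2} + dx^{2} + e^{2x} dy^{2} + dz^{2} .
\end{equation}

\subsection{Motivations}
The embedding class is one of the standard invariants by which exact solutions of Einstein's equations are classified, see Chapter 37 of \cite{Exact}.
Class one is accessible, because the Gauss equation nearly determines the second fundamental form of a hypersurface.
This fails in codimension two, and the class of several of the best known spacetimes has remained undetermined.
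The G\"odel metric is a natural test: it is homogeneous, it splits off a line, and the only difficulty is its rotation.

The same difficulty occurs for Riemannian \( 3 \)-manifolds.
Agaoka and Hashinaga \cite{AH} classified the left invariant metrics on \( 3 \)-dimensional Lie groups that embed locally in \( \R^{4} \).
The Heisenberg group and the non-round Berger spheres are not among them, while six dimensions always suffice.
So here too the remaining case is codimension two.

\subsection{Discussion---the specific problem}
It has long been known that the G\"odel metric is not of class one, see \cite{Szekeres} and \cite{Exact}.
In the other direction, Rosen \cite{Rosen} embedded it in ten dimensions.
Rooman and Spindel \cite{RS} gave a global algebraic embedding of the \( 3 \)-dimensional factor in seven dimensions, hence of the spacetime in eight.
Sheykin, Markov, Fedulov and Paston \cite{SMFP} placed that embedding in a family, again in eight dimensions; see also \cite{SMP}.
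Locally, the Janet--Cartan--Friedman theorem applied to the \( 3 \)-dimensional factor gives seven dimensions.
Thus the class is two or three, and to our knowledge it was not known which.
Here is the answer, with the equations given in Subsection \ref{sec:main}.

\begin{maintheorem}
The G\"odel universe has a global, proper, real analytic isometric embedding into \( \R^{3,3} \).
Its embedding class is exactly two.
\end{maintheorem}

So six is the least possible dimension, both locally and globally.

The local statement does not depend on homogeneity.
We prove that every smooth \( 3 \)-dimensional metric with a unit Killing field embeds in a flat \( 5 \)-space near each point where the Killing field has non-zero twist (Theorem \ref{thm:local}).
This is one dimension below the Janet--Cartan bound.
It applies to all Sasakian \( 3 \)-manifolds, and it determines the class of the homogeneous G\"odel-type metrics of Rebou\c{c}as and Tiomno \cite{RT}, of the Heisenberg group, of \( \widetilde{\mathrm{SL}}_{2}\R \) and of the Berger spheres (Theorem \ref{thm:class}).
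One Berger sphere is classically known to have class two, since it covers Cartan's minimal isoparametric hypersurface in \( S^{4} \subset \R^{5} \).

As is usual for the embedding class, the signature of the flat space is not prescribed, and our construction uses this freedom.
We do not decide whether the G\"odel metric also embeds in \( \R^{4,2} \), or whether the Heisenberg group embeds locally in Euclidean \( \R^{5} \).

\subsection{Discussion---the method}
The orbits of a unit Killing field are geodesics, so one can ask that they be mapped to straight lines.
The embedding equations then become an overdetermined system on the surface of orbits, and we work out its integrability conditions.
The first one forces the directions of the lines to vary along a totally null \( 2 \)-plane.
In five dimensions the next one forces that plane to be constant, and the motions of the target can be used to bring the immersion to a normal form.
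What remains is linear, and has a single compatibility condition.

Two familiar ideas appear in the normal form.
One is that in null coordinates the isometry equation is linear in half of the unknowns, a standard device for indefinite targets, see for instance \cite{Gromov}.
The other is to realize a symmetry of the source by a motion of the target with non-diagonalizable linear part, as Paston and Sheykin \cite{PS} do for the Schwarzschild metric.
In \cite{RS,SMFP} the flow of the G\"odel dust is realized by rotations or boosts.
Here it is a null rotation combined with a translation, and this is what saves two dimensions.

\subsection{The structure of the paper}
Section \ref{sec:background} collects the background, including the one existence theorem for partial differential equations that we quote.
Section \ref{sec:embeddable} states the theorems, sets up the equations for a ruled immersion, and finds their first integrability condition.
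Section \ref{sec:reductions} carries out the normalization and proves the characterization.
Section \ref{sec:existence} solves the resulting scalar equation and rules out codimension one.
Section \ref{sec:examples} gives explicit embeddings of a half-space of the Heisenberg group and of the G\"odel universe.
The latter can be checked directly from Equation \eqref{eq:pullback}.

\section{Background}\label{sec:background}

All objects are smooth.
Juxtaposition of \( 1 \)-forms denotes the symmetric product, \( \alpha\beta = \tfrac12(\alpha\otimes\beta + \beta\otimes\alpha) \).

\subsection{Three-manifolds with a unit Killing field}\label{sec:killing}
Let \( \gamma \) be a pseudo-Riemannian metric on a \( 3 \)-manifold \( M \), and let \( \xi \) be a Killing field with \( \gamma(\xi,\xi) = \varepsilon = \pm 1 \).
Locally \( M = I \times B \) for an interval \( I \) and a surface \( B \), with \( \xi = \partial_{t} \) and
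\begin{equation}\label{eq:gamma}
  \gamma = \varepsilon\,(dt + \theta)^{2} + h .
\end{equation}
Here \( \theta \) is a \( 1 \)-form and \( h \) a pseudo-Riemannian metric on \( B \).
We say that \( \xi \) is \emph{twisting} where \( d\theta \neq 0 \).
Let \( \delta = \pm 1 \) be the sign of \( \det h \), let \( \kappa \) be the Gauss curvature of \( h \), and define \( \tau \) by \( d\theta = 2\tau \vol_{h} \).

Suppose that \( \kappa \) and \( \tau \) are constant, and put \( H = \xi^{\perp} \).
By O'Neill's formulas \cite{ONeill}, whose derivation does not depend on the signature, the curvature operator \( \mathcal{R} \) of \( \gamma \) acts on \( \Lambda^{2}H \) and on \( \xi \wedge H \) by the respective scalars
\begin{equation}\label{eq:curv}
  K_{1} = \kappa - 3\varepsilon\delta\tau^{2}, \qquad K_{2} = \varepsilon\delta\tau^{2} .
\end{equation}

For \( h \) positive definite and \( \varepsilon = 1 \) these metrics are the geometries \( \mathbb{E}(\kappa,\tau) \).
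For \( h \) positive definite and \( \varepsilon = -1 \), the products \( \gamma + dz^{2} \) are the homogeneous G\"odel-type spacetimes, whose parameters in \cite{RT} are \( m^{2} = -\kappa \) and \( \Omega = \tau \).
The metric \eqref{eq:godel} has \( \kappa = -1 \) and \( \tau^{2} = \tfrac12 \).

\subsection{The Saint-Venant operator}
Let \( u = (u_{1},u_{2}) \colon B \to \R^{2} \) be a local diffeomorphism, and write \( \partial_{i} = \partial/\partial u_{i} \).
For a symmetric tensor \( T = T_{11} du_{1}^{2} + 2T_{12} du_{1}du_{2} + T_{22} du_{2}^{2} \), put
\[ \Inc_{u}(T) = \partial_{2}^{2} T_{11} - 2\,\partial_{1}\partial_{2} T_{12} + \partial_{1}^{2} T_{22} . \]
The following is Saint-Venant's compatibility condition from linear elasticity.

\begin{lemma}\label{lem:SV}
If \( B \) is simply connected, then \( T = du_{1}dv_{1} + du_{2}dv_{2} \) for some functions \( v_{1}, v_{2} \) if and only if \( \Inc_{u}(T) = 0 \).
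\end{lemma}

\begin{proof}
The equation for \( v_{1},v_{2} \) says that, for some function \( r \),
\[ dv_{1} = T_{11} du_{1} + (T_{12} + r) du_{2}, \qquad dv_{2} = (T_{12} - r) du_{1} + T_{22} du_{2} . \]
The two right hand sides are closed exactly when
\[ dr = (\partial_{2}T_{11} - \partial_{1}T_{12})\, du_{1} + (\partial_{2}T_{12} - \partial_{1}T_{22})\, du_{2} . \]
The right hand side of this last equation is closed exactly when \( \Inc_{u}(T) = 0 \).
\end{proof}

Two identities follow by direct differentiation.
For a function \( \varphi \) and constants \( k, l \),
\begin{align}
  \Inc_{u}(d\varphi^{2}) & = -2\bigl(\partial_{1}^{2}\varphi\; \partial_{2}^{2}\varphi - (\partial_{1}\partial_{2}\varphi)^{2}\bigr), \label{eq:inc1} \\
  \Inc_{u}\bigl((k\, u_{2} du_{1} + l\, u_{1} du_{2})^{2}\bigr) & = 2(k^{2} - kl + l^{2}) . \label{eq:inc2}
\end{align}
Throughout we write
\[ \lambda = u_{1} du_{2} - u_{2} du_{1}, \]
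so that \( d\lambda = 2\, du_{1} \wedge du_{2} \) and \( \Inc_{u}(\lambda^{2}) = 6 \).

\subsection{Hyperbolic equations in the plane}
For a function \( \psi(a,b) \), denote the third derivatives by
\[ p = (p_{0},p_{1},p_{2},p_{3}) = (\psi_{aaa}, \psi_{aab}, \psi_{abb}, \psi_{bbb}) . \]
We use the classical local existence theorem for the nonlinear strictly hyperbolic Cauchy problem, in the following form; see \cite[Chapter V]{CH} or \cite[Chapter 16]{Taylor}.

\begin{proposition}\label{prop:hyp}
Let \( F \) be a smooth function on an open set of \( 3 \)-jets of functions \( \psi(a,b) \), and let \( j \) be a jet at the origin with \( F(j) = 0 \).
Suppose that the polynomial
\[ \sum_{i=0}^{3} \frac{\partial F}{\partial p_{i}}(j)\, \zeta^{3-i} \]
has degree three and three distinct real roots.
Then the equation \( F = 0 \) has a smooth solution near the origin whose \( 3 \)-jet there is \( j \).
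\end{proposition}

Indeed, the hypothesis says that near \( j \) the equation can be solved for \( \psi_{aaa} \) and is strictly hyperbolic.
One takes as Cauchy data on \( a = 0 \) those of the cubic polynomial with jet \( j \).

\section{Embeddable metrics}\label{sec:embeddable}

\subsection{The main theorems}\label{sec:main}
Let \( E_{\varepsilon} \) be \( \R^{5} \) with coordinates \( (U_{1},U_{2},V_{1},V_{2},S) \) and the flat metric
\[ dU_{1}dV_{1} + dU_{2}dV_{2} + \varepsilon\, dS^{2} . \]
Thus \( E_{1} \cong \R^{3,2} \) and \( E_{-1} \cong \R^{2,3} \).

\begin{theorem}\label{thm:godel}
In \( \R^{3,3} = E_{-1} \times \R \), the equations
\begin{equation}\label{eq:variety}
\begin{aligned}
  V_{1} + S U_{2} & = \tfrac{1-\sqrt3}{4}\, U_{1}U_{2}^{2}, \\
  U_{2}\,(V_{2} - S U_{1}) & = \tfrac{1+\sqrt3}{4}\, U_{1}^{2}U_{2}^{2} - 4 - 2\sqrt3
\end{aligned}
\end{equation}
define a closed submanifold with two connected components.
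The component \( U_{2} > 0 \) is analytically isometric to the G\"odel universe \eqref{eq:godel}.
No open subset of the G\"odel universe immerses isometrically in a flat \( 5 \)-space, so its embedding class is two.
\end{theorem}

Call an isometric immersion \( f \) of the metric \eqref{eq:gamma} into a flat space \emph{ruled} if \( \partial_{t}^{2} f = 0 \).
Since \( \xi \) has constant non-zero length, this is the same as requiring that its orbits be mapped into straight lines.

\begin{theorem}\label{thm:ruled}
Let \( \gamma \) be the metric \eqref{eq:gamma} on \( I \times B \), with \( B \) simply connected and \( d\theta \) nowhere zero.
Then \( \gamma \) admits a ruled isometric immersion into a flat \( 5 \)-space if and only if there is a map \( u \colon B \to \R^{2} \) such that
\begin{equation}\label{eq:criterion}
  du_{1} \wedge du_{2} = \varepsilon\, d\theta, \qquad \Inc_{u}(h) = -\tfrac32\, \varepsilon .
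\end{equation}
The flat space is necessarily isometric to \( E_{\varepsilon} \).
If \( u \) is injective, then the immersion constructed from it is an embedding.
\end{theorem}

The first equation in \eqref{eq:criterion} makes \( u \) a local diffeomorphism, so the second is meaningful.
Locally they can always be solved.

\begin{theorem}\label{thm:local}
Let \( \gamma \) be a smooth pseudo-Riemannian metric on a \( 3 \)-manifold, with a Killing field \( \xi \) such that \( \gamma(\xi,\xi) = \varepsilon = \pm 1 \).
Every point at which \( \xi \) is twisting has a neighborhood with a smooth ruled isometric embedding into \( E_{\varepsilon} \).
In particular, every Sasakian \( 3 \)-manifold embeds locally and isometrically in \( \R^{3,2} \).
\end{theorem}

\begin{theorem}\label{thm:class}
Suppose that \( \kappa \) and \( \tau \) are constant.
Then \( \gamma \) and \( \gamma + dz^{2} \) have the same embedding class, which is
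\[ \begin{cases}
  0 & \text{if } \kappa = \tau = 0, \\
  1 & \text{if } \kappa \neq 0, \text{ and either } \tau = 0 \text{ or } \kappa = 4\varepsilon\delta\tau^{2}, \\
  2 & \text{if } \tau \neq 0 \text{ and } \kappa \neq 4\varepsilon\delta\tau^{2} .
\end{cases} \]
\end{theorem}

\subsection{The ruled embedding PDE}
Let \( E \) be a flat space of any dimension and signature, with scalar product \( \la\,,\ra \).
A map \( f \colon I \times B \to E \) with \( \partial_{t}^{2}f = 0 \) has the form \( f = f_{0} + tW \) for maps \( f_{0}, W \colon B \to E \).
It induces the tensor
\begin{multline*}
  \la W,W \ra\, dt^{2} + 2\, dt\, \bigl(\la W, df_{0} \ra + t \la W, dW \ra\bigr) \\
  + \la df_{0}, df_{0} \ra + 2t \la df_{0}, dW \ra + t^{2} \la dW, dW \ra .
\end{multline*}
Comparing powers of \( t \), we see that \( f \) is isometric for \eqref{eq:gamma} if and only if
\begin{align}
  \la W, W \ra & = \varepsilon, & \la dW, dW \ra & = 0, \label{eq:W} \\
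  \la W, df_{0} \ra & = \varepsilon\theta, & \la df_{0}, dW \ra & = 0, \label{eq:mixed} \\
  \la df_{0}, df_{0} \ra & = h + \varepsilon\theta^{2} . \notag
\end{align}

\subsection{The first integrability condition}
Take the exterior derivative of the first equation in \eqref{eq:mixed}.
For tangent vectors \( X, Y \) of \( B \), this gives
\[ \la dW(X), df_{0}(Y) \ra - \la dW(Y), df_{0}(X) \ra = \varepsilon\, d\theta(X,Y) . \]
By the second equation in \eqref{eq:mixed}, the two scalar products on the left have sum zero.
Hence
\begin{equation}\label{eq:first}
  2 \la dW(X), df_{0}(Y) \ra = \varepsilon\, d\theta(X,Y) .
\end{equation}

\begin{lemma}\label{lem:null}
Where \( d\theta \neq 0 \), the map \( W \) is an immersion, and \( N = \im dW \) is a totally null \( 2 \)-plane in \( W^{\perp} \).
In particular \( E \) contains a subspace isometric to \( E_{\varepsilon} \).
\end{lemma}

\begin{proof}
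The form \( d\theta \) is non-degenerate, so \( dW \) is injective by \eqref{eq:first}.
By \eqref{eq:W}, its image is totally null and orthogonal to \( W \).
The space \( W^{\perp} \) is non-degenerate and contains a totally null \( 2 \)-plane, so it contains a copy of \( \R^{2,2} \).
\end{proof}

\section{Reductions}\label{sec:reductions}

\subsection{Normalization after the first integrability condition}
In five dimensions Lemma \ref{lem:null} leaves no spare direction, and this forces a normal form.

\begin{proposition}\label{prop:normal}
Let \( B \) be connected and \( d\theta \) nowhere zero, and let \( f \) be a ruled isometric immersion of \eqref{eq:gamma} into a flat \( 5 \)-space \( E \).
Then there is an isometry \( E \cong E_{\varepsilon} \) under which
\begin{equation}\label{eq:normal}
  f = (u_{1},\; u_{2},\; v_{1} - s u_{2},\; v_{2} + s u_{1},\; s), \qquad s = t + s_{0},
\end{equation}
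for functions \( u_{1},u_{2},v_{1},v_{2},s_{0} \) on \( B \).
\end{proposition}

\begin{proof}
We first show that \( N \) is constant.
Let subscripts on \( W \) denote derivatives in any local coordinates on \( B \), and put \( C_{ijk} = \la W_{ij}, W_{k} \ra \).
This is symmetric in \( i,j \), and it is skew in \( j,k \) because \( \la W_{j}, W_{k} \ra = 0 \).
So \( C_{ijk} = 0 \).
Also \( \la W_{ij}, W \ra = -\la W_{i}, W_{j} \ra = 0 \).
Thus \( W_{ij} \) lies in \( (N \oplus \R W)^{\perp} \), which has dimension two and contains \( N \), so equals \( N \).
The plane spanned by \( W_{1}, W_{2} \) therefore contains all their derivatives, and is constant.

Let \( e \) be the value of \( W \) at one point, so that \( W \) takes values in \( e + N \).
Choose a totally null complement of \( N \) in \( e^{\perp} \cong \R^{2,2} \).
We can then identify \( E \) with \( E_{\varepsilon} \) so that \( e = \partial_{S} \) and \( N \) is the \( (V_{1},V_{2}) \)-plane.
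Write
\[ W = (0,0,-u_{2},u_{1},1), \qquad f_{0} = (y_{1},y_{2},z_{1},z_{2},s_{0}) . \]
This defines \( u_{1}, u_{2} \), and their differentials are independent because \( W \) is an immersion.
The left hand side of \eqref{eq:first} is now the bilinear form
\[ du_{1} \otimes dy_{2} - du_{2} \otimes dy_{1} . \]
It is skew and nowhere zero, so \( dy_{i} = \mu\, du_{i} \) for a nowhere zero function \( \mu \).
Differentiating gives \( d\mu \wedge du_{i} = 0 \) for \( i = 1,2 \), so \( \mu \) is constant.

The isometry \( (U,V,S) \mapsto (cU, c^{-1}V, S) \) replaces \( \mu \) by \( c^{2}\mu \).
The isometry that changes the signs of \( U_{2} \) and \( V_{2} \) replaces \( \mu \) by \( -\mu \).
So we may suppose that \( \mu = 1 \), and after a translation that \( y_{i} = u_{i} \).
Setting \( v_{1} = z_{1} + s_{0}u_{2} \) and \( v_{2} = z_{2} - s_{0}u_{1} \) gives \eqref{eq:normal}.
\end{proof}

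\subsection{The remaining integrability condition}
For any map of the form \eqref{eq:normal}, the terms \( \mp s\, du_{1}du_{2} \) in the induced tensor cancel, and
\begin{equation}\label{eq:pullback}
\begin{aligned}
  \la df, df \ra & = du_{1}dv_{1} + du_{2}dv_{2} + \lambda\, ds + \varepsilon\, ds^{2} \\
  & = \varepsilon \bigl(ds + \tfrac{\varepsilon}{2}\lambda\bigr)^{2} + du_{1}dv_{1} + du_{2}dv_{2} - \tfrac{\varepsilon}{4}\lambda^{2} .
\end{aligned}
\end{equation}
So the map \eqref{eq:normal} is isometric for \eqref{eq:gamma} if and only if
\begin{equation}\label{eq:reduced}
  \theta = ds_{0} + \tfrac{\varepsilon}{2}\lambda, \qquad du_{1}dv_{1} + du_{2}dv_{2} = h + \tfrac{\varepsilon}{4}\lambda^{2} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
By Proposition \ref{prop:normal}, a ruled isometric immersion exists if and only if \eqref{eq:reduced} has a solution.
Given \( u \), the first equation can be solved for \( s_{0} \) if and only if \( d\theta = \varepsilon\, du_{1} \wedge du_{2} \).
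By Lemma \ref{lem:SV}, the second can then be solved for \( v_{1},v_{2} \) if and only if
\[ 0 = \Inc_{u}\bigl(h + \tfrac{\varepsilon}{4}\lambda^{2}\bigr) = \Inc_{u}(h) + \tfrac32\varepsilon . \]
These are the conditions \eqref{eq:criterion}.
If \( u \) is injective, then \( (u_{1},u_{2},s) \) maps \( I \times B \) diffeomorphically onto an open subset of \( \R^{3} \), and \eqref{eq:normal} is a graph over that subset.
\end{proof}

\section{Local existence and the embedding class}\label{sec:existence}

\subsection{The scalar equation}
Fix a point of \( B \) where \( d\theta \neq 0 \).
Choose coordinates \( (x,y) \) centered there with \( dx \wedge dy = \varepsilon\, d\theta \).
After a linear change of determinant one we may also suppose that, at the origin,
\[ h = c\,(dx^{2} + \delta\, dy^{2}), \qquad c \neq 0 . \]

We solve the first equation of \eqref{eq:criterion} by a generating function.
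Given \( \psi(a,b) \), put
\begin{equation}\label{eq:generating}
  (u_{1},u_{2}) = (a + \psi_{b},\; b - \psi_{a}), \qquad (x,y) = (a - \psi_{b},\; b + \psi_{a}) .
\end{equation}
Both maps have Jacobian determinant \( 1 + \psi_{aa}\psi_{bb} - \psi_{ab}^{2} \).
If the \( 2 \)-jet of \( \psi \) vanishes at the origin, then both are local diffeomorphisms fixing the origin.
They then define coordinates \( u \) on \( B \) with \( du_{1} \wedge du_{2} = dx \wedge dy \).

Let \( \Phi(u) = (x,y) \) be the change of coordinates, and write \( \Phi_{ij} = \partial_{i}\partial_{j}\Phi \).
The tensor \( h \) is a sum of three terms \( \rho(x,y)\, d\varphi^{2} \), with \( \varphi \) equal to \( x \), \( y \) and \( x+y \).
Apply the Leibniz rule and \eqref{eq:inc1} to each of them.
The result is
\begin{equation}\label{eq:incPhi}
  \Inc_{u}(h) = -2\bigl(h(\Phi_{11},\Phi_{22}) - h(\Phi_{12},\Phi_{12})\bigr) + \cdots .
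\end{equation}
The omitted terms are those in which some \( \rho \) is differentiated.
They are affine in the \( \Phi_{ij} \), with coefficients that depend smoothly on the \( 1 \)-jet of \( \Phi \).
In particular, no third derivative of \( \Phi \) occurs.

The \( 2 \)-jet of \( \Phi \) is a smooth function of the \( 3 \)-jet of \( \psi \).
So the second equation of \eqref{eq:criterion} is a third order equation for \( \psi \),
\[ F := \Inc_{u}(h) + \tfrac32\varepsilon = 0 . \]
The function \( F \) is smooth on the set of all \( 3 \)-jets whose underlying \( 2 \)-jet is near the zero jet at the origin.

\subsection{A hyperbolic jet}
\begin{proof}[Proof of Theorem \ref{thm:local}]
Consider the jets at the origin with vanishing \( 2 \)-jet and arbitrary third derivatives \( p \).
By \eqref{eq:generating} we have \( (x,y) = u + 2(-\psi_{b},\psi_{a}) \), so at such a jet
\[ \Phi_{11} = 2(-p_{1},p_{0}), \qquad \Phi_{12} = 2(-p_{2},p_{1}), \qquad \Phi_{22} = 2(-p_{3},p_{2}) . \]
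Equation \eqref{eq:incPhi} shows that on these jets
\[ F = -8c\, q(p) + \ell(p), \qquad q(p) = p_{1}p_{3} - p_{2}^{2} + \delta\,(p_{0}p_{2} - p_{1}^{2}), \]
where \( \ell \) is an affine function.

Let \( p^{*} = (\delta,0,1,3) \).
Then \( q(p^{*}) = 0 \), and
\begin{equation}\label{eq:symbol}
  \sum_{i=0}^{3} \frac{\partial q}{\partial p_{i}}(p^{*})\, \zeta^{3-i} = \zeta\,(\delta\zeta^{2} + 3\zeta - 1) .
\end{equation}
This has three distinct real roots, because \( 9 + 4\delta > 0 \).

As \( L \to \infty \), the quadratic polynomials \( F_{L}(p) = L^{-2}F(Lp) \) converge to \( -8c\,q \).
Since \( \partial q/\partial p_{0} \neq 0 \) at \( p^{*} \), the implicit function theorem gives zeros \( p^{L} \) of \( F_{L} \) that converge to \( p^{*} \).
Let \( j \) be the jet with third derivatives \( Lp^{L} \).
Then \( F(j) = 0 \), and the polynomial of Proposition \ref{prop:hyp}, divided by \( -8cL \), converges to \eqref{eq:symbol}.
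For large \( L \) it therefore has degree three and three distinct real roots.

Proposition \ref{prop:hyp} gives a smooth local solution \( \psi \) with vanishing \( 2 \)-jet at the origin.
The corresponding coordinates \( u \) satisfy \eqref{eq:criterion} on a small disc, and Theorem \ref{thm:ruled} gives the embedding.
Finally, the Reeb field of a Sasakian \( 3 \)-manifold is a unit Killing field, and it is twisting everywhere because its dual \( 1 \)-form is a contact form.
\end{proof}

\subsection{The curvature obstruction in codimension one}
The lower bound is the usual argument with the Gauss and Codazzi equations.
We include it to cover all signatures at once.

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{eq:curv}, the metric is flat exactly when \( \kappa = \tau = 0 \).
A space of constant non-zero curvature is locally a quadric in a flat space.
If \( \tau = 0 \neq \kappa \) this applies to \( h \), and \( \gamma \) is locally the product of \( h \) with a line.
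If \( \kappa = 4\varepsilon\delta\tau^{2} \neq 0 \) it applies to \( \gamma \), since then \( K_{1} = K_{2} \).
This gives the first two cases.

In the last case \( K_{2} \neq 0 \) and \( K_{1} \neq K_{2} \).
Both classes are at most two by Theorem \ref{thm:local}.
An embedding of \( \gamma \) gives one of \( \gamma + dz^{2} \) in the same codimension, so it remains to show that \( \gamma + dz^{2} \) is not the metric of a hypersurface.

Suppose that it is, and let \( A \) be the shape operator.
The Gauss equation reads \( \Lambda^{2}A = \sigma\mathcal{R} \), where \( \sigma = \pm 1 \) is the square of the unit normal and \( \mathcal{R} \) is extended by zero on \( \partial_{z} \wedge TM \).
The rank of \( \mathcal{R} \) is \( 2 \) or \( 3 \), while the rank of \( \Lambda^{2}A \) is \( 0 \), \( 1 \), \( 3 \) or \( 6 \).
So \( \mathcal{R} \) and \( A \) both have rank three, and \( \Lambda^{2}(\im A) = \im \mathcal{R} = \Lambda^{2}TM \).
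Thus \( \im A = TM \).
Since \( A \) is self-adjoint, it annihilates \( \partial_{z} \) and restricts to an invertible operator on \( TM \), which we again call \( A \).

Taking determinants gives \( (\det A)^{2} = \sigma K_{1}K_{2}^{2} \), so \( \sigma K_{1} > 0 \).
Define constants \( \alpha > 0 \) and \( \beta \) by \( \alpha^{2} = \sigma K_{1} \) and \( \alpha\beta = \sigma K_{2} \).
An invertible operator in dimension three is determined up to sign by its second exterior power.
So, after reversing the normal if necessary, \( A \) is multiplication by \( \alpha \) on \( H \) and by \( \beta \) on \( \R\xi \).

For sections \( X, Y \) of \( H \) we have \( (\nabla_{X}A)Y = (\alpha - A)\nabla_{X}Y \).
The Codazzi equation therefore gives
\[ 0 = (\alpha - A)[X,Y] = -(\alpha - \beta)\, d\theta(X,Y)\, \xi . \]
As \( d\theta \neq 0 \), we get \( \alpha = \beta \), and so \( K_{1} = K_{2} \).
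This is a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

We end with two explicit solutions of \eqref{eq:criterion}.
The second proves Theorem \ref{thm:godel}.

\subsection{The Heisenberg group}
Let
\[ \gamma = \varepsilon\,(dt + \varepsilon x\, dy)^{2} + dx^{2} + dy^{2} . \]
For \( \varepsilon = 1 \) this is the Heisenberg group, and for \( \varepsilon = -1 \) it is the \( 3 \)-dimensional factor of the Som--Raychaudhuri spacetime.
On the half-plane \( x > 0 \), put
\[ Q(x) = \sqrt{\tfrac23}\; x^{3/2}, \qquad u_{2} = y - Q(x), \qquad u_{1} = x - \tfrac{\varepsilon}{2}u_{2}^{2} . \]
The map \( u \) is injective, and \( du_{1} \wedge du_{2} = dx \wedge dy = \varepsilon\, d\theta \).
As functions of \( u \), the Hessian determinant of \( x = u_{1} + \tfrac{\varepsilon}{2}u_{2}^{2} \) is zero, and that of \( y = u_{2} + Q(x) \) is \( \varepsilon Q'Q'' = \tfrac34\varepsilon \).
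By \eqref{eq:inc1}, \( \Inc_{u}(h) = -\tfrac32\varepsilon \).
So the half-space \( x > 0 \) embeds isometrically in \( E_{\varepsilon} \).
Since the metric is homogeneous, every bounded open subset of the Heisenberg group embeds isometrically in \( \R^{3,2} \).

\subsection{The G\"odel universe}
It costs nothing to treat the family
\[ \gamma_{w} = -(dt + w e^{x} dy)^{2} + dx^{2} + e^{2x} dy^{2}, \qquad w \ge 1, \]
on \( \R^{3} \).
Up to scale, the metrics \( \gamma_{w} + dz^{2} \) are the G\"odel-type metrics with \( 0 < m^{2} \le 4\Omega^{2} \), and \eqref{eq:godel} is the case \( w = \sqrt2 \).
Since \( w \ge 1 \), there is a real number \( k \neq 0 \) with
\begin{equation}\label{eq:k}
  k^{2} + k + 1 = \tfrac34 w^{2} .
\end{equation}
Put
\[ u_{1} = -\frac{w}{k}\, y\, e^{(k+1)x}, \qquad u_{2} = e^{-kx}, \qquad s = t - \bigl(k + \tfrac12\bigr) u_{1}u_{2} . \]
These are analytic coordinates that identify \( \R^{3} \) with the half-space \( u_{2} > 0 \).
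Differentiating them gives
\[ \theta = w e^{x} dy = -\bigl(k\, u_{2} du_{1} + (k+1)\, u_{1} du_{2}\bigr), \qquad dt + \theta = ds - \tfrac12\lambda, \]
and
\[ h = dx^{2} + e^{2x}dy^{2} = \frac{du_{2}^{2}}{k^{2}u_{2}^{2}} + \frac{1}{w^{2}}\bigl(k\, u_{2} du_{1} + (k+1)\, u_{1} du_{2}\bigr)^{2} . \]
Hence \( du_{1} \wedge du_{2} = -d\theta \), and by \eqref{eq:inc2} and \eqref{eq:k},
\[ \Inc_{u}(h) = \frac{2(k^{2}+k+1)}{w^{2}} = \frac32 . \]
So \eqref{eq:criterion} holds with \( \varepsilon = -1 \).

The functions \( v_{1}, v_{2} \) are also explicit.
Let
\[ c_{1} = \frac{k^{2}}{w^{2}} - \frac14, \qquad c_{2} = \frac{(k+1)^{2}}{w^{2}} - \frac14, \]
\[ v_{1} = c_{1} u_{1}u_{2}^{2}, \qquad v_{2} = c_{2} u_{1}^{2}u_{2} - \frac{1}{k^{2}u_{2}} . \]
Equation \eqref{eq:k} is equivalent to \( c_{1} + c_{2} = k(k+1)/w^{2} + \tfrac14 \), and therefore
\begin{align*}
  du_{1}dv_{1} + du_{2}dv_{2}
  & = c_{1}u_{2}^{2}\, du_{1}^{2} + 2(c_{1}+c_{2})\, u_{1}u_{2}\, du_{1}du_{2} + \Bigl(c_{2}u_{1}^{2} + \frac{1}{k^{2}u_{2}^{2}}\Bigr) du_{2}^{2} \\
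  & = h - \tfrac14\lambda^{2} .
\end{align*}
By \eqref{eq:pullback}, the map \eqref{eq:normal} is an analytic isometric embedding of \( (\R^{3},\gamma_{w}) \) into \( E_{-1} \).
Its image is the part \( U_{2} > 0 \) of the algebraic set
\begin{equation}\label{eq:family}
  V_{1} + SU_{2} = c_{1}U_{1}U_{2}^{2}, \qquad U_{2}(V_{2} - SU_{1}) = c_{2}U_{1}^{2}U_{2}^{2} - k^{-2} .
\end{equation}
The second equation forces \( U_{2} \neq 0 \), so this set is a graph over the region \( U_{2} \neq 0 \) of \( (U_{1},U_{2},S) \)-space.
It is thus a closed submanifold with two connected components, and the embedding is proper.

\begin{proof}[Proof of Theorem \ref{thm:godel}]
Take \( w = \sqrt2 \) and \( k = (\sqrt3 - 1)/2 \), which satisfy \eqref{eq:k}.
Then
\[ c_{1} = \tfrac{1-\sqrt3}{4}, \qquad c_{2} = \tfrac{1+\sqrt3}{4}, \qquad k^{-2} = 4 + 2\sqrt3, \]
and \eqref{eq:family} becomes \eqref{eq:variety}.
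The product with the \( z \)-line is the required embedding into \( \R^{3,3} \).
Here \( \kappa = -1 \) and \( 4\varepsilon\delta\tau^{2} = -2 \), so the lower bound follows from Theorem \ref{thm:class}.
\end{proof}

\begin{remark}
The world lines of the G\"odel dust are the orbits of \( \partial_{t} \), so in this embedding they are straight lines.
No other signature in six dimensions allows this, even locally.
By Lemma \ref{lem:null} the flat space has at least three negative squares, and it has at least three positive squares because \eqref{eq:godel} does.
\end{remark}

\end{document}
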